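\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hig}{\mathrm{Hig}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\calm}{\mathcal{M}}

\title{A short proof of measure equivalence rigidity\\ for the Higman groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Horbez and Huang: a countable group that is measure equivalent to a generalized Higman group on $k\ge 5$ generators is virtually isomorphic to it. Given a self-coupling, we attach to each generator a maximal invariant field of subsets of the associated polygonal complex and its boundary. The cyclic shape of the presentation keeps these sets away from the boundary, and their centers then define an automorphism of the complex. The proof needs no measured groupoids, no boundary amenability and no intersection graph, and it treats amenable and non-amenable Baumslag--Solitar subgroups alike.
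\end{abstract}

\section{Introduction}

\subsection{Context and main theorem}

Higman's groups \cite{Hig} are obtained by arranging copies of the Baumslag--Solitar group $\BS(1,2)$ in a cycle, so that the distorted generator of each copy is the stable letter of the next. Arbitrary non-unimodular Baumslag--Solitar groups can be arranged in the same way. Given a tuple $\sigma=((m_i,n_i))_{i\in\Z/k\Z}$ of pairs of non-zero integers with $|m_i|\neq|n_i|$, one gets the \emph{generalized Higman group}
\[\Hig_\sigma=\langle a_1,\dots,a_k\mid a_ia_{i+1}^{m_i}a_i^{-1}=a_{i+1}^{n_i}\ \text{ for } i\in\Z/k\Z\rangle.\]

A \emph{coupling} of two countable groups $G$ and $H$ is a non-zero standard measure space with a measure-preserving action of $G\times H$, on which each factor has a Borel fundamental domain of finite measure. Throughout the paper, the translates of a fundamental domain by distinct group elements are disjoint, so an action that has one is free. Following Gromov \cite{Gro}, $G$ and $H$ are \emph{measure equivalent} when they have a coupling. This holds in particular when they are \emph{virtually isomorphic}, that is, isomorphic after passing to finite-index subgroups and dividing by finite normal subgroups. The converse fails badly for amenable groups \cite{OW}, but Kida proved it when one of the groups is a non-exceptional mapping class group \cite{Kid-me}. Our purpose is to give a new proof of the following result.

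\begin{theo}[{Horbez--Huang \cite[Theorem~1.1]{HH}}]\label{theo:main}
Let $k\ge5$, and let $\sigma=((m_i,n_i))_{i\in\Z/k\Z}$, where $m_i,n_i$ are non-zero integers with $|m_i|\neq|n_i|$.

Then every countable group measure equivalent to $\Hig_\sigma$ is virtually isomorphic to $\Hig_\sigma$.
\end{theo}

We fix such $k$ and $\sigma$ for the whole paper, and write $G=\Hig_\sigma$.

\subsection{Ingredients of the proof}

The group $G$ acts on a $\CAT(-1)$ polygonal complex $X$, whose vertex set $V$ consists of the left cosets of the subgroups $B_i=\langle a_i,a_{i+1}\rangle$. The edges are directed, from $gB_{i-1}$ to $gB_i$. Let $\widehat G$ be the automorphism group of this directed graph. By an argument of Furman \cite{Fur}, Theorem~\ref{theo:main} follows from the next two statements, which correspond to \cite[Theorem~1.5 and Proposition~4.3]{HH}.

\begin{theo}\label{theo:self}
For every coupling $\Sigma$ of $G$ with itself, there is a Borel map $\Phi:\Sigma\to\widehat G$ such that $\Phi((g_1,g_2)x)=g_1\Phi(x)g_2^{-1}$ for all $g_1,g_2\in G$ and almost every $x\in\Sigma$.
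\end{theo}

\begin{theo}\label{theo:comb}
The group $G$ embeds in $\widehat G$ as a subgroup of index at most $k$.
\end{theo}

\subsubsection{On the proof of Theorem~\ref{theo:self}}

Horbez and Huang follow Kida's scheme. They characterize the subgroupoids that come from vertex stabilizers, using intersections of maximal amenable subgroupoids when the stabilizer is amenable, and quasi-normalizers when it is not. Both cases rely on the amenability of the action on $\partial X$, proved in \cite{HH1}. The outcome is an automorphism of an auxiliary graph, the intersection graph, from which $X$ must then be reconstructed.

We do not characterize anything, and look only at the $k$ generators. Informally, let $S_i$ be the union of the finite orbits of $a_i$ in $V\cup\partial X$, where $a_i$ acts through the coupling. By recurrence, $S_i$ either consists of at most two boundary points, or lies in a star. It is invariant under $a_{i-1}$, which commensurates $\langle a_i\rangle$. Since $S_i\cap\partial X$ is finite, it is then contained in $S_{i-1}$. The main observation of this paper is that these inclusions close up:
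\[S_k\cap\partial X\subseteq S_{k-1}\cap\partial X\subseteq\dots\subseteq S_1\cap\partial X\subseteq S_k\cap\partial X.\]
The common value is invariant under the whole group, and so it is empty because $\partial X$ has no invariant probability measure. Each $S_i$ therefore lies in a star. Its center is fixed by $a_{i-1}$, so it belongs to $S_{i-1}$. Thus the centers directly define a self-map of the directed $1$-skeleton of $X$. Exchanging the two sides of the coupling provides the inverse map.

\subsubsection{On the proof of Theorem~\ref{theo:comb}}

As in \cite{HH}, we study bijections between Baumslag--Solitar groups that preserve the cosets of the generators, and we use that every $a_i$ is the stable letter of some vertex group. The case analysis of \cite[Section~3]{HH} is replaced by one remark: two lines in a tree meet in an interval, and this forces such a bijection to be isometric along the cosets of the stable letter. Orientations are then read off from the defining relations.

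\paragraph*{Sources.} Several tools are borrowed. The description of fixed sets as stars is due to Martin \cite{Mar}, and to \cite{HH} for general $\sigma$. Martin also used the centers of these stars to turn an endomorphism of Higman's four-generator group into a self-map of the directed $1$-skeleton \cite[Proposition~3.4]{Mar}. Section~\ref{sec:me} is a measured version of that argument, in which the above cycle of inclusions replaces his use of distortion. Maximal invariant boundary fields go back to Adams \cite{Ada} (see also \cite{HK}), and Kida applied them to commensurated subgroups \cite{Kid-BS}. The dichotomy in Lemma~\ref{lemma:atoms} is a form of \cite[Lemmas~5.5 and~5.7]{HH}. Passing information along a chain of generators is a familiar device, for instance in the theory of cost \cite{Gab}. Lemma~\ref{lemma:minimum} is a variant of the local minimum map of Maher and Tiozzo \cite{MT}, which plays the same role in \cite{HH1,HH}.

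None of these results is assumed below. We use the developability of non-positively curved polygons of groups, van Kampen's lemma, the Markov--Kakutani fixed point theorem, and basic facts on Bass--Serre trees and $\CAT(-1)$ spaces. On the other hand, our argument depends on the presentation of $G$. It does not recover the general theorem of \cite{HH} about groups acting on $\CAT(-1)$ complexes, and it does not settle the case $k=4$.

\paragraph*{Structure of the paper.} Section~\ref{sec:background} describes $X$ and its boundary. Section~\ref{sec:BS} deals with Baumslag--Solitar groups, and Theorem~\ref{theo:comb} is proved in Section~\ref{sec:comb}. Section~\ref{sec:me} proves Theorem~\ref{theo:self}, using only Section~\ref{sec:background}. For completeness, Appendix~\ref{sec:furman} gives Furman's argument, which concludes the proof of Theorem~\ref{theo:main}.

\section{Background on Higman groups and their complexes}\label{sec:background}

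Inverting the generator $a_i$ exchanges $m_i$ with $n_i$ and does not affect the other relations. We may therefore assume that $|m_i|<|n_i|$ for all $i$.

\subsection{Baumslag--Solitar groups}

Let $B=\BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$ with $0<|m|<|n|$, and let $q=n/m$. We use two actions of $B$. The \emph{affine action} on $\R$ is given by $a(x)=x+1$ and $t(x)=qx$. It shows that $\langle a\rangle$ and $\langle t\rangle$ are infinite and intersect trivially, so both have infinite index. The second action is on the Bass--Serre tree, whose vertex set is $B/\langle a\rangle$. The vertices $t^j\langle a\rangle$, in the order of $j\in\Z$, form the axis of $t$.

\begin{lemma}\label{lemma:malnormal}
Let $j\neq0$ and $b\in B$. Then $b^{-1}t^jb\notin\langle a\rangle$, and $b^{-1}t^jb\in\langle t\rangle$ only if $b\in\langle t\rangle$.
\end{lemma}

\begin{proof}
The affine map $b^{-1}t^jb$ has slope $q^j\ne1$. This gives the first assertion, and shows that if $b^{-1}t^jb\in\langle t\rangle$, then $b$ commutes with $t^j$. In that case $b$ preserves the axis of $t$, so $b=t^la^p$ for some $l,p\in\Z$. Then $a^p$ commutes with $t^j$, so $q^jp=p$ and $p=0$.
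\end{proof}

\subsection{The polygonal complex}

Let $P$ be the regular right-angled hyperbolic $k$-gon, and let $\ell$ be its side length. Put the group $B_i=\BS(m_i,n_i)$, with generators $t=a_i$ and $a=a_{i+1}$, on the $i$-th vertex of $P$. Put $A_i=\langle a_i\rangle$ on the side between the vertices $i-1$ and $i$, and the trivial group on the face. The direct limit of this polygon of groups is $G$.

The link of the local development at the $i$-th vertex has vertex set $B_i/A_i\sqcup B_i/A_{i+1}$, and one edge of length $\pi/2$ for each element of $B_i$. It is bipartite, and has no double edge because $A_i\cap A_{i+1}=\{1\}$. So its cycles have length at least $2\pi$. A polygon of groups over a hyperbolic polygon that satisfies this link condition is strictly developable, and its simply connected development is $\CAT(-1)$ \cite[Theorem~II.12.28]{BH}. Explicitly:
\begin{itemize}
\item Each $B_i$ embeds in $G$.
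\item There is a complete $\CAT(-1)$ complex $X$ whose vertex set is $V=\bigsqcup_iG/B_i$, whose edge set is $\bigsqcup_iG/A_i$, and whose faces are copies of $P$ indexed by $G$. The face $g$ has vertices $gB_i$ and edges $gA_i$. The vertex links are the graphs just described.
\item The group $G$ acts isometrically on $X$ by left multiplication, with quotient $P$. An element that preserves a cell fixes it pointwise.
\end{itemize}
As $X$ has countably many cells, it is separable. The vertex $gB_i$ has \emph{type} $i$. We direct the edge $gA_i$ from $gB_{i-1}$ to $gB_i$, and write $u\to v$ when there is an edge from $u$ to $v$. Edges are geodesics, since the projection $X\to P$ is $1$-Lipschitz, so an edge is determined by its endpoints. Hence $\widehat G$ is the group of permutations $\phi$ of $V$ such that $\phi$ and $\phi^{-1}$ preserve the relation $\to$. The \emph{carrier} of a point of $X$ is the smallest cell that contains it, and $G_v$ is the stabilizer of $v$.

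\subsection{Fixed sets and their centers}

A \emph{star} with \emph{center} $w\in V$ is the union of $w$ and of a possibly empty set of closed edges directed away from $w$. A star has a unique center, and has diameter at most $2\ell$.

\begin{lemma}[{compare \cite[Corollary~2.3]{Mar}, \cite[Lemma~2.4]{HH}}]\label{lemma:star}
The fixed set in $X$ of a non-trivial subgroup of $G$ is empty or a star.
\end{lemma}

\begin{proof}
The fixed set $F$ is a convex subcomplex that contains no face, so it is a connected subgraph. At the vertex $B_i$, the incoming edges are the cosets $b\langle t\rangle$ and the outgoing edges are the cosets $b\langle a\rangle$, with $b\in B_i$. By Lemma~\ref{lemma:malnormal}, a non-trivial element that fixes an incoming edge at a vertex fixes no other edge at that vertex. Thus every edge of $F$ ends at a leaf of $F$, and the lemma follows by connectedness.
\end{proof}

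We call a non-empty subset of $V$ \emph{small} if each of its finite subsets has non-trivial pointwise stabilizer.

\begin{cor}\label{cor:center}
There is a $G$-equivariant Borel map $c$ from the set of small subsets of $V$ to $V$ such that every $v\in S$ satisfies $c(S)=v$ or $c(S)\to v$.
\end{cor}

\begin{proof}
Let $c(\{v\})=v$. If $|S|\geq 2$, consider a finite subset $S'\subseteq S$ with $|S'|\ge2$. The fixed set of its pointwise stabilizer is a star that contains $S'$, and so contains an edge. Enlarging $S'$ enlarges this star, and therefore does not change its center. This center is thus independent of $S'$, and we call it $c(S)$. It is determined by any two points of $S$, so $c$ is Borel.
\end{proof}

\begin{cor}\label{cor:icc}
Let $\beta$ be a finite Borel measure on the space $V^V$ of all maps $V\to V$. If $\beta$ is invariant under conjugation by $G$, then it is concentrated on the identity.
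\end{cor}

\begin{proof}
Let $v\in V$. The image of $\beta$ under $\theta\mapsto\theta(v)$ is a finite $G_v$-invariant measure on $V$, so it is concentrated on finite $G_v$-orbits. If $u\neq v$, then $G_u\cap G_v$ fixes an edge at $v$ by Lemma~\ref{lemma:star}, and hence has infinite index in $G_v$. So $\theta(v)=v$ for $\beta$-almost every $\theta$.
\end{proof}

\subsection{The boundary}

Fix $o\in X$. We give $X\cup\partial X$ the cone topology \cite[Chapter~II.8]{BH}. It is the inverse limit of the closed balls around $o$, hence a Polish space, but it is not compact. As a compact substitute, consider the convex $1$-Lipschitz functions $h:X\to\R$ such that
\begin{equation}\label{eq:midpoint}
h(p'')+\log\cosh\tfrac12d(p,p')\le\max\{h(p),h(p')\}
\end{equation}
whenever $p''$ is the midpoint of $[p,p']$. This class is closed under pointwise limits and finite maxima. It contains every function $h=d(z,\cdot)$. Indeed, comparison with the median formula in $\mathbb H^2$ gives
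\[\cosh h(p'')\,\cosh\tfrac12d(p,p')\le\tfrac12\big(\cosh h(p)+\cosh h(p')\big),\]
which implies \eqref{eq:midpoint} because $\log\cosh$ is increasing and $1$-Lipschitz on $[0,\infty)$. Let $K$ be the set of these functions modulo additive constants, with the topology of pointwise convergence of the representatives that vanish at $o$. It is a non-empty compact metrizable space, on which $G$ acts by homeomorphisms. Let $\overline V=V\sqcup\partial X$.

\begin{lemma}\label{lemma:minimum}
There is a $G$-equivariant Borel map $\pi:K\to\overline V$ such that $\pi(h)\in V$ whenever $h$ is bounded below.
\end{lemma}

\begin{proof}
Let $h\in K$, and let $(p_j)$ be a sequence with $h(p_j)\to\inf h$. If $\inf h$ is finite, then $(p_j)$ is Cauchy by \eqref{eq:midpoint}. Otherwise, as $h$ is convex and $1$-Lipschitz,
\[d(o,[p_j,p_l])\ge h(o)-\max\{h(p_j),h(p_l)\}\longrightarrow\infty\qquad(j,l\to\infty).\]
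The same bound holds in the comparison triangle of $(o,p_j,p_l)$ in $\mathbb H^2$, so its angle at $o$ tends to $0$. The geodesics $[o,p_j]$ therefore converge pointwise to a ray, and $(p_j)$ converges to a point of $\partial X$. In both cases, interlacing two sequences shows that the limit depends only on $h$, so it is equivariant. It is Borel in $h$, because $p_j$ can be chosen in a Borel way from a countable dense subset of $X$.

If the limit lies in $\partial X$, we take it as $\pi(h)$. If it lies in $X$, we let $\pi(h)$ be the vertex of its carrier whose type in $\{1,\dots,k\}$ is smallest.
\end{proof}

Let $\partial^{(3)}X$ be the space of triples of pairwise distinct points of $\partial X$.

\begin{lemma}\label{lemma:boundary}
The actions of $G$ on $V\times\partial X$ and on $\partial^{(3)}X$ have Borel fundamental domains. Moreover, every finite $G$-invariant Borel measure on $\partial X$ is zero.
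\end{lemma}

\begin{proof}
Let $C(v,\xi)$ be the carrier of the point at distance $3\ell$ from $v$ on the ray $[v,\xi)$. By Lemma~\ref{lemma:star}, the pair $(v,C(v,\xi))$ has trivial stabilizer. So $V\times\partial X$ has an equivariant Borel map to a countable free $G$-set, and we can pull back a fundamental domain. Likewise, $C(v,\cdot)$ maps $\partial X$ equivariantly to a countable free $G_v$-set. As $G_v$ is infinite, this proves the last assertion.

It remains to find an equivariant Borel map $\partial^{(3)}X\to V\times\partial X$. Let $(\xi_1,\xi_2,\xi_3)\in\partial^{(3)}X$, let $r_j$ be the ray from $o$ to $\xi_j$, and let $h_j=\lim_{N}(d(r_j(N),\cdot)-N)$ be its Busemann function. Up to a constant, $h_j$ does not depend on $o$ \cite[Corollary~II.8.20]{BH}. For $j\ne l$, the hyperbolic comparison angle at $o$ between $r_j(N)$ and $r_l(N)$ is non-decreasing and eventually positive. So $d(r_j(N),r_l(N))-2N$ is bounded below, and hence so is $h_j+h_l$. There is a unique way of adding constants to $h_1,h_2,h_3$ so that the three sums $h_j+h_l$ have infimum $0$. After this normalization, $h=\max\{h_1,h_2,h_3\}$ is non-negative and defines a point of $K$. We send the triple to $(\pi(h),\xi_1)$.
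\end{proof}

\section{Bijections of Baumslag--Solitar groups that preserve lines}\label{sec:BS}

Let $B=\BS(m,n)$ and $B'=\BS(m',n')$, with $0<|m|<|n|$ and $0<|m'|<|n'|$. Denote their standard generators by $a,t$ and $a',t'$. The following weak form of \cite[Proposition~3.1]{HH} is all that we need.

\begin{prop}\label{prop:lines}
Let $\phi:B\to B'$ be a bijection such that $\phi(b\langle a\rangle)=\phi(b)\langle a'\rangle$ and $\phi(b\langle t\rangle)=\phi(b)\langle t'\rangle$ for all $b\in B$.

Then for every $b_0\in B$, there is $\epsilon=\pm1$ such that $\phi(b_0t^j)=\phi(b_0)(t')^{\epsilon j}$ for all $j\in\Z$.
\end{prop}

\begin{proof}
After composing with left translations, we can assume that $b_0=1$ and $\phi(1)=1$. Then $\phi(t^j)=(t')^{f(j)}$ for a permutation $f$ of $\Z$ that fixes $0$. It suffices to show that $|f(j+1)-f(j)|=1$ for all $j$. For $b\in B$, let
\[I(b)=\{j\in\Z\mid b\langle t\rangle\cap t^j\langle a\rangle\neq\emptyset\}.\]
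This set parametrizes the intersection, in the Bass--Serre tree, of the axis of $t$ with its translate by $b$. So it is an interval of $\Z$. The set $f(I(b))$ is the one associated in the same way to $\phi(b)\in B'$, so it is an interval too.

Let $I=I(a^n)$. It contains $0$ and $1$, because $a^nt=ta^m$. If $a^nt^l=t^ja^p$, then evaluating at $0$ in the affine action gives $n=q^jp$, so $|q|^j\le|n|$. Thus $I$ is bounded above. Since $I(t^ja^n)=I+j$, the permutation $f$ sends every translate of $I$ to an interval.

If $I$ is finite, then $\{j,j+1\}$ is the intersection of two translates of $I$, so its image is an interval, as required. If $I$ is infinite, then each $f((-\infty,j])$ is an infinite interval with infinite complement, that is, a half-line. Each of these half-lines is obtained from the previous one by adding the single point $f(j)$. So $f(j)$ is its endpoint, and $f(j+1)$ is adjacent to $f(j)$.
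\end{proof}

\section{Combinatorial rigidity of the directed $1$-skeleton}\label{sec:comb}

We first recognize the faces of $X$. This is an easy case of \cite[Lemma~4.4]{HH}, in which the Gauss--Bonnet argument reduces to Euler's formula.

\begin{lemma}\label{lemma:cycle}
Every directed cycle of length $k$ in $X$ is the boundary of a unique face.
\end{lemma}

\begin{proof}
The cycle is embedded, as its vertices have distinct types. Since $X$ is simply connected, van Kampen's lemma (see \cite[Lemma~2.17]{MW}) shows that it bounds a reduced disk diagram. This is a combinatorial map to $X$ from a disk tiled by $k$-gons, which induces immersions on vertex links. Let the disk have $F\ge 1$ faces, $E$ edges and $N$ interior vertices. Then $2E=kF+k$ and $N+k-E+F=1$, so $2N=(k-2)(F-1)$. There are at least four corners at each interior vertex, and at least one at each boundary vertex, so $kF\ge4N+k$. Hence $(k-4)(F-1)\le0$, and $F=1$. The face is unique because $A_1\cap A_2=\{1\}$.
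\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:comb}]
The group $G$ embeds in $\widehat G$ because it acts freely on faces. Let $\phi\in\widehat G$. The type increases by $1$ along each edge, and $X$ is connected, so $\phi$ shifts all types by the same $s=s(\phi)\in\Z/k\Z$. This defines a homomorphism $s:\widehat G\to\Z/k\Z$, and we show that its kernel is $G$.

By Lemma~\ref{lemma:cycle}, $\phi$ permutes the faces. It thus induces a permutation of $G$, which determines it and which we also denote by $\phi$. A coset of $A_i$ or $B_i$ is the set of faces that contain the corresponding edge or vertex. So $\phi(gA_i)=\phi(g)A_{i+s}$ and $\phi(gB_i)=\phi(g)B_{i+s}$. Proposition~\ref{prop:lines}, applied to the bijection $b\mapsto\phi(g)^{-1}\phi(gb)$ from $B_i$ to $B_{i+s}$, gives signs $\epsilon(g,i)$ such that
\[\phi(ga_i^j)=\phi(g)a_{i+s}^{\epsilon(g,i)j}\qquad\text{for all } g\in G,\ i\in\Z/k\Z,\ j\in\Z.\]
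Apply this to the four syllables of the relator $a_ia_{i+1}^{m_i}a_i^{-1}a_{i+1}^{-n_i}$, read from $g$. With $\epsilon=\epsilon(g,i)$ and some $\epsilon'=\pm1$, we get
\[a_{i+s}^{\epsilon}\,a_{i+s+1}^{\pm m_i}\,a_{i+s}^{\epsilon'}\,a_{i+s+1}^{\pm n_i}=1.\]
In the affine action of $B_{i+s}$, this says that $\epsilon'=-\epsilon$ and $|n_{i+s}/m_{i+s}|^{\epsilon}=|n_i/m_i|$. Both ratios exceed $1$, so $\epsilon=1$. Therefore
\begin{equation}\label{eq:shift}
\phi(ga_i)=\phi(g)a_{i+s}\qquad\text{for all } g\in G,\ i\in\Z/k\Z.
\end{equation}
If $s=0$, it follows that $\phi$ is the left multiplication by $\phi(1)$.
\end{proof}

\begin{rk}
By \eqref{eq:shift}, $\widehat G$ is the semidirect product of $G$ with the group of its automorphisms of the form $a_i\mapsto a_{i+s}$. By Britton's lemma, a shift $s$ defines an automorphism exactly when $(m_{i+s},n_{i+s})=\pm(m_i,n_i)$ for every $i$. So $\widehat G$ is the group denoted by $\widehat{\Hig}_\sigma$ in \cite{HH}.
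\end{rk}

\section{Rigidity of self-couplings of the Higman groups}\label{sec:me}

Let $(\Sigma,\mu)$ be a coupling of $G$ with itself, and let $Y$ be a fundamental domain for the first factor. Equalities and inclusions between objects that depend on $x\in\Sigma$ are meant almost everywhere.

\subsection{Fields over a coupling}

Let $Z$ be a standard Borel $G$-space. A \emph{field} in $Z$ is a Borel map $f:\Sigma\to Z$, up to null sets, such that $f((g,1)x)=gf(x)$ for all $g\in G$. Every Borel map $Y\to Z$ extends to a unique field. We let $G$ act on fields through the \emph{second} factor:
\[(\gamma\cdot f)(x)=f((1,\gamma^{-1})x).\]
Invariance of a field always refers to this action. For a field $\nu$ in the space $\Prob(Z)$ of Borel probability measures, we write $\nu_x$ for $\nu(x)$.

We need two standard observations.

\begin{lemma}\label{lemma:transfer}
Let $H_1,H_2$ be countable groups, let $H_1\times H_2$ act on a measure space $(\Omega,\omega)$ preserving the measure, and let $D$ be a fundamental domain for $H_2$ of finite measure. Let $f$ be an $H_1$-equivariant and $H_2$-invariant Borel map from $\Omega$ to a Borel $H_1$-space.

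Then $f_*(\omega_{|D})$ is a finite $H_1$-invariant measure with the same null sets as $f_*\omega$.
\end{lemma}

\begin{proof}
Preimages under $f$ are $H_2$-invariant, and an $H_2$-invariant set meets all fundamental domains for $H_2$ in sets of the same measure. Apply this to the translates of $D$ by $H_1$ and by $H_2$.
\end{proof}

\begin{lemma}[Recurrence]\label{lemma:recurrence}
Let $\nu$ be a field in $\Prob(Z)$ that is invariant under some generator $a_i$. Let $Z_0\subseteq Z$ be a $G$-invariant Borel subset that has a Borel fundamental domain.

Then $\nu_x(Z_0)=0$ for almost every $x$.
\end{lemma}

\begin{proof}
Let $D$ be a fundamental domain for $Z_0$, and let $u(x)=\nu_x(D)$. Then
\[\int_\Sigma u\,d\mu=\sum_{g\in G}\int_Y\nu_y(g^{-1}D)\,d\mu(y)=\int_Y\nu_y(Z_0)\,d\mu(y)<\infty.\]
But $u$ is invariant under the infinite group $\{1\}\times A_i$, which has a fundamental domain on $\Sigma$. So its integral is $0$ or $\infty$, and must be $0$. Hence $\nu_x(Z_0)$ vanishes on $Y$, and therefore on $\Sigma$.
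\end{proof}

\subsection{The maximal invariant set of a generator}

Let $\calm_i$ be the set of $a_i$-invariant fields in $\Prob(\overline V)$. It is closed under countable convex combinations.

\begin{lemma}\label{lemma:existence}
The set $\calm_i$ is non-empty.
\end{lemma}

\begin{proof}
This is the usual fixed point argument, see \cite[Section~4.3]{Zim}. Identify $L^1(Y,C(K))$ with a space of fields $u$ in $C(K)$. Through the pairing $\int_Y\nu_y(u(y))\,d\mu(y)$, the fields $\nu$ in $\Prob(K)$ form a non-empty weak-$*$ compact convex subset of its dual. Neither the norm nor the pairing depends on the choice of the fundamental domain $Y$, so $a_i$ acts on this subset by an affine homeomorphism. It has a fixed point by the Markov--Kakutani theorem. Push this field forward by the map $\pi$ of Lemma~\ref{lemma:minimum}.
\end{proof}

Call a subset of $\overline V$ \emph{admissible} if it is a small subset of $V$, or consists of one or two points of $\partial X$. Admissible sets form a standard Borel $G$-space, contained in $\{0,1\}^V\sqcup(\partial X)^2/\mathfrak S_2$. We denote by $\At(\nu_x)$ the set of atoms of $\nu_x$.

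\begin{lemma}\label{lemma:atoms}
If $\nu\in\calm_i$, then $\At(\nu_x)$ is admissible for almost every $x$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemma:recurrence} to the $a_i$-invariant fields $\nu^{\otimes j}$. By Lemma~\ref{lemma:boundary}, $\nu_x^{\otimes2}(V\times\partial X)=0$, so $\nu_x$ is concentrated either on $\partial X$ or on $V$. In the first case it is concentrated on at most two points, because $\nu_x^{\otimes3}(\partial^{(3)}X)=0$. For the second case, note that the tuples in $V^j$ with trivial stabilizer form a countable free $G$-set. This set is therefore $\nu_x^{\otimes j}$-null for every $j$, which means that $\At(\nu_x)$ is small.
\end{proof}

\begin{prop}\label{prop:maximal}
For every $i\in\Z/k\Z$, there is a field $S_i$ of admissible sets such that
\begin{enumerate}
\item $\At(\nu_x)\subseteq S_i(x)$ for every $\nu\in\calm_i$ and almost every $x$;
\item $S_i$ is invariant under $B_{i-1}=\langle a_{i-1},a_i\rangle$.
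\end{enumerate}
\end{prop}

\begin{proof}
Give weight $1$ to each point of $\partial X$, and give the vertices positive weights with sum $1$. For $\nu\in\calm_i$, let $W(\nu)$ be the integral over $y\in Y$ of the total weight of $\At(\nu_y)$. By Lemma~\ref{lemma:atoms}, $W\le2\mu(Y)$. The set of atoms of a countable convex combination with positive coefficients is the union of the sets of atoms of its terms. Combining a maximizing sequence in this way, we get $\eta\in\calm_i$ at which $W$ is maximal. Let $S_i(x)=\At(\eta_x)$. For every $\nu\in\calm_i$, the inequality $W(\frac12(\nu+\eta))\le W(\eta)$ gives the first assertion on $Y$, hence on $\Sigma$.

The field $S_i$ is $a_i$-invariant by construction. By the defining relation of $B_{i-1}$, each of the two fields $\eta'=a_{i-1}^{\pm1}\cdot\eta$ is invariant under $a_i^N$, where $N=|m_{i-1}n_{i-1}|$. So $\frac1N\sum_{j=0}^{N-1}a_i^j\cdot\eta'$ belongs to $\calm_i$, and the first assertion gives $a_{i-1}^{\pm1}\cdot S_i\subseteq S_i$. Hence $a_{i-1}\cdot S_i=S_i$.
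\end{proof}

\subsection{Going around the cycle}

\begin{prop}\label{prop:vertices}
There are fields $v_i$ in $V$, for $i\in\Z/k\Z$, such that $v_i$ is $B_i$-invariant, and for almost every $x$, either $v_{i-1}(x)=v_i(x)$ or $v_{i-1}(x)\to v_i(x)$.
\end{prop}

\begin{proof}
Let $\nu^i_x$ be the uniform measure on $S_{i+1}(x)$ if this set lies in $\partial X$, and the Dirac mass at $c(S_{i+1}(x))$ otherwise. The field $\nu^i$ is $B_i$-invariant by Proposition~\ref{prop:maximal}(2). In particular it belongs to $\calm_i$, so
\begin{equation}\label{eq:chain}
\At(\nu^i_x)\subseteq S_i(x).
\end{equation}
It follows that $S_{i+1}(x)\cap\partial X\subseteq S_i(x)\cap\partial X$ for every $i\in\Z/k\Z$. These $k$ sets are therefore equal to one set $E(x)$, with at most two elements. The field $E$ is invariant under every $a_i$, hence under $G$. Lemma~\ref{lemma:transfer}, applied to $E$, gives a finite $G$-invariant measure on the space of subsets of $\partial X$ with at most two elements. Integrating the counting measures of these subsets, we get a finite $G$-invariant measure on $\partial X$. It is zero by Lemma~\ref{lemma:boundary}, so $E(x)=\emptyset$ almost everywhere.

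We can thus define a $B_i$-invariant field by $v_i(x)=c(S_{i+1}(x))$. We have $v_i(x)\in S_i(x)$ by \eqref{eq:chain}, and $v_{i-1}(x)=c(S_i(x))$. The conclusion follows from Corollary~\ref{cor:center}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:self}]
As $v_i$ is $B_i$-invariant and $G$ is countable, the formula
\[\phi_x(\gamma B_i)=v_i((1,\gamma^{-1})x)\]
defines a map $\phi_x:V\to V$ for almost every $x$. It depends on $x$ in a Borel way, and satisfies $\phi_{(g_1,g_2)x}=g_1\phi_xg_2^{-1}$. Every edge is of the form $\gamma B_{i-1}\to\gamma B_i$. So by Proposition~\ref{prop:vertices}, if $u\to v$, then $\phi_x(u)=\phi_x(v)$ or $\phi_x(u)\to\phi_x(v)$.

Exchanging the two factors, we obtain maps $\psi_x:V\to V$ with the same property with respect to edges, and such that $\psi_{(g_1,g_2)x}=g_2\psi_xg_1^{-1}$. The map $x\mapsto\psi_x\phi_x\in V^V$ is invariant under the first factor, and equivariant under the second factor acting by conjugation. By Lemma~\ref{lemma:transfer} and Corollary~\ref{cor:icc}, $\psi_x\phi_x$ is almost everywhere the identity. By symmetry, so is $\phi_x\psi_x$. Thus $\phi_x$ and $\psi_x$ are mutually inverse bijections. They collapse no edge, so both preserve the relation $\to$. Hence $\phi_x\in\widehat G$, and we let $\Phi(x)=\phi_x$.
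\end{proof}

\appendix

\section{From self-couplings to superrigidity}\label{sec:furman}

The following argument is due to Furman \cite{Fur}, and was developed further in \cite{MS,Kid-me,BFS}. It is short here because $\widehat G$ is countable, by Theorem~\ref{theo:comb}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\Omega$ be a coupling of $G$ with a countable group $H$, and let $Y_G,Y_H$ be fundamental domains of finite measure. The quotient of $\Omega\times\Omega$ by the diagonal action of $H$ is a coupling of $G$ with itself, with fundamental domains $Y_G\times Y_H$ and $Y_H\times Y_G$. Theorem~\ref{theo:self} gives a Borel map $\Phi:\Omega^2\to\widehat G$ such that, almost everywhere,
\begin{equation}\label{eq:Phi}
\Phi(g_1hx,g_2hz)=g_1\Phi(x,z)g_2^{-1}\qquad(g_1,g_2\in G,\ h\in H).
\end{equation}
Define $\Psi:\Omega^4\to\widehat G$ by
\[\Psi(x,y,z,w)=\Phi(x,z)\Phi(y,z)^{-1}\Phi(y,w)\Phi(x,w)^{-1}.\]
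This map is invariant under $H\times G^3$, where $H$ acts diagonally and $G^3$ acts on $(y,z,w)$. That action has the fundamental domain $Y_H\times Y_G^3$, of finite measure. The action of $G$ on $x$ conjugates $\Psi$. By Lemma~\ref{lemma:transfer} and Corollary~\ref{cor:icc}, $\Psi=1$ almost everywhere. Fixing a generic pair $(y,w)$, we get Borel maps $f,f':\Omega\to\widehat G$ with $\Phi(x,z)=f(x)f'(z)$ for almost every $(x,z)$.

Now \eqref{eq:Phi} gives $f(gx)=gf(x)$ for $g\in G$, and $f(hx)^{-1}f(x)=f'(hz)f'(z)^{-1}$ for $h\in H$. The two sides of the last equality depend on different variables, so they are almost everywhere equal to a constant $\rho(h)$. Thus $f(hx)=f(x)\rho(h)^{-1}$, and $\rho:H\to\widehat G$ is a homomorphism.

Some fiber of $f$ has positive measure. Its $G$-translates are essentially disjoint, so its measure is at most that of $Y_G$. It is invariant under $\ker\rho$, which has a fundamental domain on $\Omega$, so $\ker\rho$ is finite. Next, Lemma~\ref{lemma:transfer} applied to $x\mapsto f(x)\rho(H)$ gives a non-zero finite $G$-invariant measure on the countable set $\widehat G/\rho(H)$. This set thus contains a finite $G$-orbit, and so it is finite by Theorem~\ref{theo:comb}. Therefore $\rho^{-1}(G)$ has finite index in $H$, and its quotient by the finite group $\ker\rho$ is the finite-index subgroup $G\cap\rho(H)$ of $G$.
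\end{proof}

\end{document}
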